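\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title{Regular and non-regular extensions of minimal rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathsf}
\newcommand{\one}{\mathbf 1}
\newcommand{\bT}{\mathbf T}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}\allowdisplaybreaks\frenchspacing

\begin{abstract}
We determine the locally compact second countable groups in which every recurrent topological cocycle over a minimal rotation is regular and has almost connected essential ranges.
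These are the groups whose identity component has polynomial growth and whose group of components is elementary in the sense of Wesolek.
No connectedness of the base is assumed.
For a Lie group, regularity alone is equivalent to polynomial growth of the identity component.
We also construct, over every irrational rotation of the circle, a recurrent non-regular cocycle with values in a solvable Lie group of dimension four.
Thus there is no general regularity theorem even over a locally connected base.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the question of when a recurrent group extension of a minimal rotation has an orbit closure which covers the whole base.
Atkinson \cite{A} proved that $\R^d$-extensions of torus rotations have this property.
Lema\'nczyk and Mentzen \cite{LM}, Mentzen \cite{M} and Kulagin \cite{K} extended his result to all minimal rotations and all abelian groups, and \cite{K} also settles discrete groups.
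Greschonig and Hab\"ock \cite{GH} proved it for nilpotent groups, provided that the base is locally connected.
Under the same proviso Hab\"ock and Kulagin \cite{HK} treated the groups $\R^d\rtimes\R$ whose action has no eigenvalue one.
They also showed that a regularity theorem for all connected Lie groups would follow from a positive answer to a question on almost one-to-one extensions, which they left open.
For bases other than rotations see \cite{G}.

Throughout, $T$ is a minimal rotation of a compact metrisable abelian group $X$ with invariant metric $\delta$, and $G$ is a locally compact second countable (l.c.s.) group with identity $\one$ and identity component $G^0$.
A continuous map $f\colon X\to G$ generates a cocycle by the rules $f(1,x)=f(x)$ and
\begin{equation*}
f(k+l,x)=f(k,T^lx)\,f(l,x).
\end{equation*}
The skew product $\bT_f(x,g)=(Tx,f(x)g)$ acts on $X\times G$, and on $X\times G/H$ for every closed subgroup $H$.
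The section of a set $C\subseteq X\times G$ above $y\in X$ is denoted by $C_y$.

\begin{defi}
The \emph{essential range} $E_x(f)$ consists of all limits of values $f(n_k,x_k)$ with $n_k\neq0$, $x_k\to x$ and $T^{n_k}x_k\to x$.
The cocycle is \emph{recurrent} if $\one\in E_x(f)$ for all $x$, and \emph{regular} if some orbit closure of $\bT_f$ in $X\times G$ projects onto $X$.
It is \emph{bounded} if the set of all values $f(n,x)$ is relatively compact.
\end{defi}

We shall use the following facts from the first two sections of \cite{GH}.

\begin{prop}\label{p:facts}
\begin{enumerate}
\item The set $\{(x,g):g\in E_x(f)\}$ is closed, and $E_{T^nx}(f)=f(n,x)E_x(f)f(n,x)^{-1}$. If $\one\in E_x(f)$ for one point $x$, then $f$ is recurrent.
\item If $f$ is recurrent, there is a residual set $\mc D(f)$ of points $x$ for which $H=E_x(f)$ is a closed subgroup and each of its elements is a limit of values $f(n_k,x)$ with $T^{n_k}x\to x$ and $|n_k|\to\infty$.
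The orbit closure $C$ of $(x,\one)$ is then invariant under right translation by $H$, and $C_x=H$.
\item In the situation of \textup{(2)}, $f$ is regular if and only if $C/H$ is compact.
In this case $C$ projects onto $X$, the other orbit closures with this property are right translates of $C$, and $C_yC_y^{-1}\subseteq E_y(f)$ for all $y$.
\end{enumerate}
\end{prop}

Following \cite{HK} we call a regular cocycle \emph{strongly regular} if every section $C_y$ is a single left coset of $H$.
Then $y\mapsto C_y$ is a continuous equivariant map into $G/H$, so $E_y(f)$ fixes the coset $C_y$.
Together with (3) this shows that all essential ranges are conjugate to $H$.

The \emph{elementary} groups of Wesolek \cite{W} form the smallest class of totally disconnected l.c.s. groups which contains the profinite and the discrete ones and has two closure properties.
A group belongs to the class if it has a closed normal subgroup in the class with profinite or discrete quotient, or if it is an increasing union of open subgroups in the class.
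We can now state the results.

\begin{theo}\label{t:main}
For a l.c.s. group $G$ the following are equivalent.
\begin{enumerate}
\item $G^0$ has polynomial growth and $G/G^0$ is elementary.
\item Every recurrent $G$-valued cocycle over every minimal rotation is strongly regular, and its essential ranges are almost connected groups.
\item Over some infinite odometer, every recurrent $G$-valued cocycle $f$ is regular and $E_x(f)$ is almost connected for $x\in\mc D(f)$.
\end{enumerate}
If $G/G^0$ is elementary, in particular if $G$ is a Lie group or almost connected, then these conditions are also equivalent to the following one.
\begin{enumerate}\setcounter{enumi}{3}
\item Every recurrent $G$-valued cocycle over every minimal rotation is regular.
\end{enumerate}
\end{theo}

Solvable totally disconnected groups are elementary \cite{W}, so every nilpotent l.c.s. group satisfies (1).
Hence the regularity theorem of \cite{GH} holds without local connectedness, and it holds as well for the Euclidean motion groups and the Mautner group.
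On the other hand the $ax+b$ group violates (4), so local connectedness cannot be removed from \cite[Theorem 5.1]{HK}.
The second theorem shows that local connectedness does not suffice in general.

\begin{theo}\label{t:circle}
Let $T$ be any irrational rotation of the circle.
\begin{enumerate}
\item There is a recurrent non-regular cocycle with values in the solvable group
\begin{equation*}
G_4=\left\{\begin{pmatrix}1&b&c\\0&e^a&d\\0&0&1\end{pmatrix}:a,b,c,d\in\R\right\}.
\end{equation*}
\item There is a recurrent cocycle with values in the $ax+b$ group which is regular but not strongly regular.
\end{enumerate}
\end{theo}

Part (2) gives a negative answer to the question at the end of \cite[Section 2]{GH} and to \cite[Open question 4.3]{HK}.
The phenomenon behind it, an affine equation with bounded but no almost periodic solutions, is known from Johnson's work \cite{Jo}.
The new point is that it can destroy regularity itself.

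Section~\ref{s:positive} proves the implication (1)$\Rightarrow$(2) of Theorem~\ref{t:main}.
It follows the plan of \cite{A,GH,HK}, with an argument along orbits in the place of connectedness.
Section~\ref{s:odometer} proves the converse implications, and Section~\ref{s:circle} proves Theorem~\ref{t:circle}.
Two questions are not settled here: whether (4) alone forces $G/G^0$ to be elementary, and for exactly which Lie groups regularity holds over the circle.

\section{Regularity of cocycles for arbitrary minimal rotations}\label{s:positive}

\begin{theo}\label{t:positive}
If $G^0$ has polynomial growth and $G/G^0$ is elementary, then every recurrent cocycle $f\colon X\to G$ is strongly regular, and its essential ranges are almost connected.
\end{theo}

A connected Lie group has polynomial growth if and only if all eigenvalues of all operators $\ad Y$ are purely imaginary, and then all eigenvalues of all operators $\Ad g$ have modulus one \cite{Gu,Je}.
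A linear group with the latter property preserves a flag of subspaces and a norm on each of the successive quotients \cite{CG}.

Until the end of Proposition~\ref{p:lie} let $G$ be a Lie group with finitely many components, such that $G^0$ has polynomial growth.
Then every exterior power of its Lie algebra $\mf g$ carries such a flag, and in particular
\begin{equation}\label{e:distal}
0\notin\overline{G v}\quad\text{for all non-zero }v\in\textstyle\bigwedge^p\mf g .
\end{equation}
Let $f$ be recurrent and fix $x_0\in\mc D(f)$.
Let $H=E_{x_0}(f)$ and $L=H^0$, let $\mf h$ be the Lie algebra of $H$ and $p=\dim\mf h$, and let $C$ be the orbit closure of $(x_0,\one)$.
The first step in the proof of the next lemma is taken from \cite[Proposition 4.1]{HK}.

\begin{lem}\label{l:selection}
There is a continuous family $(\mf h_x)_{x\in X}$ of subalgebras of $\mf g$ with $\mf h_{x_0}=\mf h$ and $\mf h_{T^nx}=\Ad f(n,x)\,\mf h_x$.
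The lines $\bigwedge^p\mf h_x$ have a bounded family of generators $v_x$ with $f(n,x)v_x=\pm v_{T^nx}$.
\end{lem}

\begin{proof}
Let $\tilde X$ be the orbit closure of $(x_0,\mf h)$ in the product of $X$ with the Grassmannian.
By Proposition~\ref{p:facts}(1) we have $\exp\mf s\subseteq E_y(f)$ for all $(y,\mf s)\in\tilde X$.
Hence $(x_0,\mf h)$ is the only point above $x_0$, and $\tilde X$ is minimal.

Let $W_i$ be the smallest member of the flag in $\bigwedge^p\mf g$ which contains $\bigwedge^p\mf h$.
The points $(y,\mf s)\in\tilde X$ with $\bigwedge^p\mf s\subseteq W_{i-1}$ form a closed invariant proper subset, so there are none.
Thus each $\bigwedge^p\mf s$ has a generator $v_{\mf s}$ of norm one in $W_i/W_{i-1}$.
It is unique up to sign, hence equivariant up to sign, and these vectors are bounded because $\tilde X$ is compact.

Let $\mf s$ and $\mf s'$ lie above the same point $y$, and let $T^{n_k}y\to x_0$.
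Along a subsequence each of $f(n_k,y)v_{\mf s}$ and $f(n_k,y)v_{\mf s'}$ tends to $v_{\mf h}$ or $-v_{\mf h}$.
By \eqref{e:distal} one of the vectors $v_{\mf s}\pm v_{\mf s'}$ vanishes, so $\mf s=\mf s'$.
The compact set $\tilde X$ is therefore the graph of a continuous map.
\end{proof}

By continuity of this family, every element of $E_y(f)$ normalises $\mf h_y$.
We also note that
\begin{equation}\label{e:limit}
x_k\to y,\quad T^{n_k}\to\mathrm{Id},\quad l_k\in E_{x_k}(f),\quad f(n_k,x_k)l_k\to g\quad\Longrightarrow\quad g\in E_y(f).
\end{equation}
Indeed, approximate $l_k$ by a value $f(m,x')$ with $x'$ and $T^mx'$ very close to $x_k$. Then $f(n_k+m,x')$ approximates $f(n_k,x_k)l_k$.

We give $G$ a right invariant metric $d$, and $G/L$ the quotient metric.

\begin{prop}\label{p:equi}
The powers of $\bT_f$ are uniformly equicontinuous on $C/L$.
\end{prop}

\begin{proof}
For a point $(x,gL)$ in the orbit of $(x_0,L)$ put $L_x=gLg^{-1}\subseteq E_x(f)$.
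The distance from this point to its image under $\bT_f^n$ is $\delta(x,T^nx)+d(\one,f(n,x)L_x)$.
Let $x_k$ be points in the orbit of $x_0$, and suppose that $T^{n_k}\to\mathrm{Id}$ and $f(n_k,x_k)\in u_kL_{x_k}$ with $u_k\to\one$.
As the orbit is dense in $C/L$, it suffices to show that for every small $r>0$ and all large $k$
\begin{equation}\label{e:claim}
f(n_k,T^jx_k)\in\exp\{Y:|Y|\le r\}\cdot L_{T^jx_k}\quad\text{for all }j\in\Z.
\end{equation}
Here $|\cdot|$ is a Euclidean norm on $\mf g$.
We treat $j\ge0$; for $j\le 0$ replace $T$ by $T^{-1}$.

Let $\pi_x$ be the orthogonal projection onto $\mf h_x^\perp$.
By the inverse function theorem with parameters, each $u$ in a compact neighbourhood $\Omega$ of $\one$ is a product $\exp(\eta_x(u))\exp(Z)$ with unique small $\eta_x(u)\in\mf h_x^\perp$ and $Z\in\mf h_x$, and $\eta$ is continuous on $X\times\Omega$.
If $Y$ is small and $\exp Y$ normalises $\mf h_x$, then so does $\ad Y=\log\Ad\exp Y$, and the Campbell--Hausdorff formula gives $\eta_x(\exp Y)=\pi_xY$.
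We take $r$ so small that all this applies below, and that $\exp Y\in H$ with $|Y|\le r$ implies $Y\in\mf h$.

Put $Y_{k,0}=\eta_{x_k}(u_k)$.
As long as $|Y_{k,j}|\le r$ define, with $x=T^jx_k$,
\begin{equation*}
Y_{k,j+1}=\eta_{Tx}\big(f(T^{n_k}x)\exp(Y_{k,j})f(x)^{-1}\big).
\end{equation*}
The identity $f(n,Tx)=f(T^nx)f(n,x)f(x)^{-1}$ shows by induction that $\exp Y_{k,j}\in f(n_k,T^jx_k)L_{T^jx_k}$.
If \eqref{e:claim} fails for infinitely many $k$, then for these $k$ there is a first $j_k$ with $|Y_{k,j_k}|>r$.
Since $Y_{k,0}\to0$ and $f\circ T^{n_k}\to f$ uniformly, we have $j_k\to\infty$.
After passing to a subsequence, $T^{j_k}x_k\to y$ and $Y_{k,j_k-i}\to Z_i\in\mf h_{T^{-i}y}^\perp$ for each $i\ge0$.
Here $|Z_0|\ge r$, and $|Z_i|\le r$ for $i\ge1$.

By \eqref{e:limit}, $\exp Z_i$ lies in $E_{T^{-i}y}(f)$, so it normalises $\mf h_{T^{-i}y}$.
In the limit the recursion therefore becomes linear:
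\begin{equation*}
Z_{i-1}\equiv\Ad f(T^{-i}y)\,Z_i\quad\text{modulo }\mf h_{T^{-i+1}y}.
\end{equation*}
Consequently $f(-i,y)(v_y\wedge Z_0)=\pm v_{T^{-i}y}\wedge Z_i$, where $v_y\wedge Z_0\ne0$.
Let $i\to\infty$ in such a way that $T^{-i}y\to x_0$.
Every limit point $Z$ of the $Z_i$ satisfies $\exp Z\in H$, $|Z|\le r$ and $Z\perp\mf h$, so $Z=0$.
As the vectors $v_x$ are bounded, this contradicts \eqref{e:distal}.
\end{proof}

\begin{prop}\label{p:lie}
The set $C/L$ is compact, $H/L$ is finite, and $f$ is strongly regular.
\end{prop}

\begin{proof}
The first step is the usual argument for locally compact monothetic groups.
By Proposition~\ref{p:equi}, $\bT_f$ is an isometry for some compatible metric on $C/L$.
The point $z_0=(x_0,L)$ is recurrent, so both of its half orbits are dense.
Let $\mc B$ be a relatively compact open ball around $z_0$.
Every point is close to some $\bT_f^{-n}z_0$ with $n>0$, and therefore enters $\mc B$ at a positive time.
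For the points of $\overline{\mc B}$ these times are bounded by some $N$.
So the forward orbit of $z_0$ stays in the compact set $\bigcup_{j=0}^N\bT_f^j\overline{\mc B}$.
Hence $C/L$ is compact and minimal, $f$ is regular, and the section $H/L$ is finite.

Let $g,g'\in C_y$.
Choose $n_k$ and $h\in H$ with $\bT_f^{n_k}(y,gL)\to z_0$ and $\bT_f^{n_k}(y,g'L)\to(x_0,hL)$.
As $h$ normalises $L$, also $\bT_f^{n_k}(y,ghL)\to(x_0,hL)$.
Since $\bT_f$ is an isometry, $g'L=ghL$.
\end{proof}

We turn to the group of components.
By Michael's selection theorem \cite{Mi}, a continuous map from a zero-dimensional metrisable space into a quotient $G/N$ has a continuous lift to $G$.
The discrete case of the next lemma is due to Kulagin \cite{K}.

\begin{lem}\label{l:elementary}
A recurrent cocycle with values in an elementary group is bounded.
\end{lem}

\begin{proof}
Let $G$ be discrete. Then $f\circ T^n=f$ whenever $T^n$ is close to the identity.
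By recurrence there is such an $n\neq0$ with $f(n,x)=\one$ for some $x$.
The identity $f(n,Tx)=f(T^nx)f(n,x)f(x)^{-1}$ gives $f(n,\cdot)\equiv\one$.
So $f$ is bounded, and $\bT_f$ is equicontinuous on its orbit closures.
Passing to finite quotients, we get the same two conclusions for profinite $G$.

It remains to see that the groups satisfying the lemma, for all minimal rotations, have the two closure properties.
For increasing unions of open subgroups this is clear, because $f(X)$ is compact.
Let $N$ be a closed normal subgroup which satisfies the lemma, with $G/N$ discrete or profinite, and let $x_0\in\mc D(f)$.
By the above, the orbit closure $(X',T')$ of $(x_0,N)$ in $X\times G/N$ is a minimal rotation.
Let $\phi\colon X'\to G$ be a continuous lift of the second coordinate.
For $x'\in X'$ above $x$ put $f'(x')=\phi(T'x')^{-1}f(x)\phi(x')\in N$.
This cocycle is recurrent, since $(x_0,\one)$ is a recurrent point of $\bT_f$.
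Hence $f'$ is bounded, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
By Lemma~\ref{l:elementary} the projection $\bar f$ of $f$ to $\bar G=G/G^0$ is bounded.
Let $x\in\mc D(\bar f)$, and let $\bar C$ be the compact orbit closure of $(x,\one)$.
The compact group $\bar C_x$ lies in a compact open subgroup $\bar V$ of $\bar G$.
If $g,g'\in\bar C_y$ and $T^{n_k}y\to x$, then along a subsequence $\bar f(n_k,y)g$ and $\bar f(n_k,y)g'$ converge to elements of $\bar C_x$, so $g^{-1}g'\in\bar V$.
Thus $y\mapsto\bar C_y\bar V$ is a continuous equivariant map into the discrete space $\bar G/\bar V$.
If $\phi\colon X\to G$ is a locally constant lift of it, then $\phi(Ty)^{-1}f(y)\phi(y)$ takes its values in the preimage of $\bar V$.
This change of coordinates does not affect the assertion, so we may assume that $G$ is almost connected.

There are then compact normal subgroups $K_1\supseteq K_2\supseteq\cdots$ with trivial intersection, such that each $G/K_i$ is a Lie group with finitely many components \cite{MZ}.
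Let $f_i$ be the projections of $f$, let $x_0\in\mc D(f)\cap\bigcap_i\mc D(f_i)$, and define $H$ and $C$ as before.
The quotient maps are proper, so they map $C$ onto the corresponding orbit closures for the $f_i$.
By Proposition~\ref{p:lie} the set $C$ projects onto $X$, and $C_y^{-1}C_y\subseteq\bigcap_iHK_i=H$ for all $y$.
Finally $H/(H\cap K_1)$ has finitely many components, so $H$ is almost connected.
\end{proof}

\section{Cocycles over odometers}\label{s:odometer}

In this section $X$ is an infinite odometer, in which the orbit of $0$ is identified with $\Z$.
We call $q$ a \emph{period} of $X$ if $\Z/q\Z$ is a quotient of $X$.
A uniform limit of sequences $\Z\to G$ having such periods extends to a continuous map on $X$.
In both constructions below, $q_0=1$ and $q_{k+1}$ may be any sufficiently large period divisible by $q_k$.
We choose them so that every period divides some $q_k$.

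\begin{theo}\label{t:odometer}
\begin{enumerate}
\item If $G/G^0$ is not elementary, there is a recurrent cocycle $X\to G$ whose projection to $G/G^0$ is unbounded.
\item If $G^0$ does not have polynomial growth, there is a recurrent non-regular cocycle $X\to G$.
\end{enumerate}
\end{theo}

Theorem~\ref{t:main} follows from Theorems~\ref{t:positive} and \ref{t:odometer}.
Indeed, if $f$ is regular and $E_x(f)$ is almost connected for some $x\in\mc D(f)$, then the values $f(n,x)$ are bounded modulo $G^0$ by Proposition~\ref{p:facts}(3).
The same then holds for $f(n,T^mx)=f(n+m,x)f(m,x)^{-1}$, and by continuity for all values of $f$.

\begin{proof}[Proof of Theorem~\ref{t:odometer}\textup{(1)}]
Call an open subgroup $\Delta$ \emph{large} if $\Delta/G^0$ is not elementary.
Let $\Delta$ be large and let $V\subseteq\Delta$ be an open neighbourhood of $\one$.
The normal closure of $V$ in $\Delta$ has discrete quotient, so it is large.
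It is an increasing union of open subgroups generated by finitely many conjugates of $V$, and one of these must be large.

Let $V_0=G$, and let $V_k$ be the open ball of radius $2^{-k}$ around $\one$ in a complete right invariant metric.
We construct $q_k$-periodic sequences $\phi_k\colon\Z\to G$ with $\phi_k(0)=\one$, and large subgroups $\Delta_k\supseteq V_k$ which lie in the group generated by the sets $\phi_k(j)^{-1}V_k\phi_k(j)$.
We start with $\phi_0=\one$ and $\Delta_0=G$.

Given $\phi_k$ and $\Delta_k$, choose a finite set $F\subseteq\Delta_k$ containing $\one$ such that the sets $g^{-1}V_{k+1}g$, $g\in F$, generate a large group $\Delta_{k+1}$.
Choose also $g_k\in\Delta_k$ in such a way that $g_k\to\infty$ modulo $G^0$; this is possible since $\Delta_k/G^0$ is not compact.
There is a $q_{k+1}$-periodic sequence $\psi$ with
\begin{equation*}
\psi(j)\psi(j-1)^{-1}\in\phi_k(j)^{-1}V_k\phi_k(j)\quad\text{for all }j,
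\end{equation*}
which equals $\one$ on $[0,q_k]$ and takes each value in $F\cup\{g_k\}$ at some multiple of $q_k$.
Indeed, each type of increment is available once in every $q_k$ steps, the trivial increment is always available, and these increments generate a group containing $\Delta_k$.
Put $\phi_{k+1}=\phi_k\psi$.

The sequences $f_k(j)=\phi_k(j+1)\phi_k(j)^{-1}$ satisfy $f_{k+1}(j)\in V_kf_k(j)$, so they converge uniformly.
The limit $f$ satisfies $f(n,0)=\phi_k(n)$ for $0\le n\le q_k$.
Hence $f(q_k,0)=\one$ for all $k$, and every $g_k$ is a value of $f(\cdot,0)$.
\end{proof}

For the second part let $\lambda=1+i\tau$ with $\tau\ge0$.
Put $V=\R$ and $P=1$ if $\tau=0$, and $V=\mathbb C$ and $P=2\pi/\tau$ otherwise.
In both cases $\Lambda=e^{\lambda P}$ is real and greater than one.
Let $S=V\times\R$ with the product
\begin{equation*}
(\xi,t)(\xi',t')=(\xi+e^{\lambda t}\xi',t+t')
\end{equation*}
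and a complete left invariant metric.
We call $\xi$ the \emph{position} and $y=e^t$ the \emph{height} of the point $(\xi,t)$.

\begin{prop}\label{p:S}
There is a recurrent cocycle $f\colon X\to S$ whose second coordinate is unbounded and whose values $f(n,x)$ all avoid the open set
\begin{equation*}
U=\{(\xi,t):|\xi|<1,\ 0<t<\log2\}.
\end{equation*}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:odometer}\textup{(2)}]
We show first that this cocycle is not regular.
Its second coordinate $a$ is recurrent and unbounded, so $E_x(a)=\R$ by Theorem~\ref{t:positive}.
Suppose that $f$ is regular, and let $x\in\mc D(f)\cap\mc D(a)$ and $H=E_x(f)$. Then $H\cap U=\varnothing$.
By Proposition~\ref{p:facts}, $T^{n_k}x\to x$ implies $f(n_k,x)H\to H$.
Hence the second coordinates of the elements of $H$ are dense in $\R$.
Choose $h_k\in H$ with second coordinates $t_k\downarrow0$, and $g\in H$ with second coordinate $s<0$.
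We can write $g=\zeta\,(0,s)\,\zeta^{-1}$ with $\zeta\in V\times\{0\}$.
Then $H$ contains $\lim_{n\to\infty}g^nh_kg^{-n}=\zeta\,(0,t_k)\,\zeta^{-1}$, which lies in $U$ for large $k$, a contradiction.

Now let $K$ be a compact normal subgroup of $G^0$ such that $G^0/K$ is a Lie group.
It does not have polynomial growth, so its Lie algebra contains an element $Y$ for which the largest real part of an eigenvalue of $\ad Y$ is $1$.
Let $\lambda=1+i\tau$, $\tau\ge0$, be such an eigenvalue, with an eigenvector $Z$ which is real if $\tau=0$.
Then $[Z,\bar Z]=0$, because $2$ is not an eigenvalue.
So $Y$, $\operatorname{Re}Z$ and $\operatorname{Im}Z$ span a copy of the Lie algebra of $S$.
The resulting homomorphism $S\to G^0/K$ is injective and proper, since the adjoint representation of $S$ has these properties.

Thus $f$ is a recurrent non-regular cocycle with values in $G^0/K$, and a continuous lift $\tilde f\colon X\to G^0$ is non-regular as well.
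For $x\in\mc D(f)$, the limits in $K$ of values $\tilde f(n_k,x)$ with $T^{n_k}x\to x$ and $|n_k|\to\infty$ form a non-empty closed subsemigroup of $K$.
It contains $\one$, so $\tilde f$ is recurrent.
\end{proof}

The cocycle of Proposition~\ref{p:S} will be read off from a path in $S$.
Most of the time this path moves in the direction of the positive real axis.
Occasionally it jumps up, runs through a closed loop and jumps down again.
Doing this twice in a row produces recurrence.

A \emph{word} is a finite string of \emph{steps} and \emph{moves}.
A step stands for the element $(20,0)$, and a move is any element of $S$.
The \emph{length} of a word is its number of steps, and $h(\ms W)$ is the second coordinate of the product of $\ms W$.
A word is \emph{placed at} $g$ by multiplying all its partial products on the left by $g$; by default it is placed at $\one$.
A step which starts from the partial product $g'$ \emph{visits} the point $g'\cdot(10,0)$.

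A finite set of points with least height $\mu$ is \emph{separated} if any two of them with heights $y<y'<2y$ satisfy $|\xi-\xi'|\ge y+\mu$.
This property is invariant under left translation, and it implies $p^{-1}p'\notin U$ for any two of the points.
Let $\mc K\subseteq V$ be the closed convex cone $|\arg\xi|\le\pi/8$.
A word with product $(\ell,t)$ is \emph{straight} if $\ell\in\mc K$, $e^{\lambda t}>0$, the set of its visited points is separated, and each of them satisfies
\begin{equation}\label{e:cone}
\xi\in10y+\mc K,\qquad\ell-\xi\in10y+\mc K .
\end{equation}
A single step is straight, and so are the moves $(\zeta,jP)$ with $\zeta\in\mc K$ and $j\in\Z$.
A concatenation of straight words is straight, because by \eqref{e:cone} two points from different factors are at least $10(y+y')$ apart.
If $\ell$ is real, we call the distance between the initial and the final position of the placed word its \emph{reach}.
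The reach is an upper bound for all visited heights.

The next lemma changes the height by small moves.
If $\tau>0$ this turns the direction of travel, and the path has to cross itself.

\begin{lem}\label{l:curl}
For every $\varepsilon>0$ there is a constant $c$ with the following property.
Let $\ms W$ be a straight word with product $(w,0)$, where $w\ge20$ is real.
Then there are straight words $\ms E_0=\ms W^n$, $\ms E_+$ and $\ms E_-$ with products in $[0,cw^3]\times P\Z$ and $h(\ms E_\pm)=\pm P$.
The words $\ms E_\pm$ arise from $\ms W^n$ by inserting after each copy of $\ms W$ a move within $\varepsilon$ of $\one$, and their least height is at least $\Lambda^{-1}$ times that of $\ms W$.
\end{lem}

\begin{proof}
If $\tau=0$, insert $(0,\pm P/n)$ with $n$ large.
Let $\tau>0$.
We describe $\ms E_+$; for $\ms E_-$ the picture is reflected in the real axis.
At the end, copies of $\ms W$ are appended to make the lengths equal.
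Implied constants depend only on $\varepsilon$ and $\lambda$.

A \emph{corner} is the word $(\ms W\,(0,P/4s))^s$, with $s$ so large that the move is within $\varepsilon$ of $\one$.
It has diameter $O(w)$ and turns the direction by a right angle.
We join five \emph{sides} $\ms S_0,\dots,\ms S_4$, which are powers of $\ms W$, by four corners.
Every copy of $\ms W$ starts at a height in $[1,\Lambda]$, so it has diameter and heights $O(w)$.
Let $M=c_1w^2$, and choose the powers so that, up to errors $O(w)$, the first four sides run from $0$ through $10M$, $10M+iM$ and $9M+iM$ to $9M-iM$.

Call the positions between consecutive copies of $\ms W$ junctions.
There are junctions $z_0$ of $\ms S_0$ and $z_3$ of $\ms S_3$ with $z_3-z_0\in\mc K$ and $|z_3-z_0|=O(w)$.
The side $\ms S_2$ points in the direction $-1$, and its number of copies of $\ms W$ is of order $c_1w$.
If $c_1$ is large, we can therefore achieve $z_3=z_0$ by inserting into $\ms S_2$ moves $(\zeta,0)$ with $\zeta\in\mc K$ within $\varepsilon$ of $\one$.
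Likewise, if $\ms S_4$ has about $c_2w^2$ copies and $c_2$ is large, such moves bring its end onto the real axis beyond $20M$.

Consider two points visited by different copies of $\ms W$.
Suppose they belong to the union of two consecutive sides and the corner between them.
By \eqref{e:cone} their difference is a sum of vectors within the angle $3\pi/8$ of the bisecting direction, two of which have lengths at least $10y$ and $10y'$.
So the points are more than $3(y+y')$ apart.
If they belong to $\ms S_0$ and $\ms S_3$, they lie in $z_0\pm(10y+\mc K)$ and $z_0\pm i(10y'+\mc K)$, and are at least $7\max(y,y')$ apart.
In all other cases they are at least $M/3$ apart.
Thus the visited set is separated.
Condition \eqref{e:cone} holds on $\ms S_0$ and $\ms S_4$ because these words are straight, and elsewhere because the remaining points are within $2M$ of $10M$ and have heights $O(w)$.
\end{proof}

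\begin{proof}[Proof of Proposition~\ref{p:S}]
At stage $k$ we shall have four words of length $q_k$,
\begin{equation*}
\ms W,\qquad\ms U=\ms u_1\,\kappa\,\ms u_2,\qquad\ms D=\ms d_1\,\kappa^{-1}\ms d_2,\qquad\ms N=\ms n_1\,\nu\,\ms n_2 .
\end{equation*}
The moves $\kappa=(0,j_0P)$ and $\nu=(-3B,0)$ do not depend on $k$.
With $\ms E_0$ and $\ms E_\pm$ given by Lemma~\ref{l:curl} for $\ms W$ and $\varepsilon=2^{-k}$, we require the following.
\begin{enumerate}
\item[(a)] The words $\ms W,\ms u_i,\ms d_i,\ms n_i$ are straight with products in $\R\times P\Z$, and $h(\ms W)=h(\ms u_1\ms d_2)=h(\ms u_2\ms d_1)=0$.
\item[(b)] There is $B'<B$ such that for all $r\ge0$ the words $\ms E_+^r\ms u_1$ and $\ms E_+^r\ms n_1$, placed so as to end at $\one$, and the words $\ms d_2\ms E_-^r$ and $\ms n_2\ms E_-^r$ have reach at most $B'$.
\item[(c)] For all $r,t\ge0$ the word $\ms u_2\ms E_0^t\ms E_+^r$ placed at $\kappa$, and the word $\ms E_-^r\ms d_1$ placed so as to end at $\kappa$, visit only heights $\ge10B$.
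\end{enumerate}
At stage $0$ each of $\ms W,\ms u_1,\ms d_1,\ms n_1$ is a single step, and $\ms u_2,\ms d_2,\ms n_2$ are empty.
The reaches in (b) are partial sums of convergent geometric series, so we can fix $B$, and then $j_0$.
Suppose now that stage $k$ is given.

\emph{Step 1: a closed loop.}
For large $m$ let $m'=m+h(\ms N)/P$, and put
\begin{equation*}
\ms H_1=\ms u_2\,\tilde{\ms E}\,\ms E_+^m\,\ms n_1,\qquad\ms H_2=\ms n_2\,\ms E_-^{m'}\ms d_1 ,
\end{equation*}
where $\tilde{\ms E}$ is $\ms E_0^t$ with a move $(\zeta,0)$, $\zeta\ge0$, after each copy of $\ms E_0$.
These words are straight, and $h(\ms H_1\nu\ms H_2)=0$.
Omit $\tilde{\ms E}$ for the moment, and place $\ms H_1\nu\ms H_2$ so that $\nu$ starts at $\one$.
By (b) the total displacement is at most $2B'-3B+O(\Lambda^{-m})<-B$, while $\ms u_2$ ends at a height of order $\Lambda^{-m}$.
So there are $t$ and $\zeta$ for which $\ms H_1\nu\ms H_2$ has product $\one$, with $t\to\infty$ as $m\to\infty$ and $t\zeta$ less than the reach of $\ms E_0$.
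For large $m$ the inserted moves are within $2^{-k}$ of $\one$. Let
\begin{equation*}
\ms Q=\ms U\,\tilde{\ms E}\,\ms E_+^m\,\ms N\,\ms E_-^{m'}\,\ms D=\ms u_1\,\kappa\,\ms H_1\,\nu\,\ms H_2\,\kappa^{-1}\,\ms d_2 .
\end{equation*}
This word has the same product as $\ms u_1\ms d_2$.

\emph{Step 2: running through the loop twice.}
Let $\ms A=\ms E_0^R$. We claim that $\ms{AQQA}$ is straight if $m$, and then $R$, are large; the same proof applies to $\ms{AQA}$.
Place the word so that the first $\ms u_1$ ends at $\one$.
Call the points visited by the copies of $\ms H_1$ and $\ms H_2$ high, and the others low.

The low points are those visited by the straight word $\ms A\ms u_1\ms d_2\ms u_1\ms d_2\ms A$.
Their heights are at most $B$ by (b); for $\ms A$ use the first copy of $\ms W$ in $\ms d_2\ms E_-$.
The high points have heights at least $10B$, by (c) and because the heights in $\ms N$ are of order $\Lambda^m$.
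In the first copy of $\ms Q$ the straight word $\ms H_1$ starts at position $0$ and $\ms H_2$ ends there.
So their points satisfy $\operatorname{Re}\xi\ge10y$ and $\operatorname{Re}\xi\le-10y$ respectively.
Hence two high points of this copy with heights $y<y'<2y$ are at least $y+10B$ apart.
The second copy of $\ms Q$ is the first one with all positions shifted by less than $2B$.
Thus any two high points with such heights are at least $y+8B$ apart, and the whole visited set is separated.
For large $R$ the high points also satisfy \eqref{e:cone}, which proves the claim.

Let $p$ and $p'$ be visited by the first step of $\ms N$ in the two copies of $\ms Q$.
Then $p^{-1}p'=(O(\Lambda^{-m}),0)$, and we take $m$ so large that
\begin{equation}\label{e:return}
p^{-1}p'\ \text{is within }2^{-k}\text{ of }\one .
\end{equation}

\emph{Step 3: the next stage.}
Put $\ms X_1=\ms{AUA}$, $\ms X_2=\ms{ADA}$, $\ms X_3=\ms{AQA}$, $\ms X_4=\ms{AQQA}$ and $\ms W'=\ms X_1\ms X_2\ms X_3\ms X_4$.
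By choosing $R$ and appending a bounded number of copies of $\ms W$ to $\ms X_4$, we can make the length of $\ms W'$ any large multiple $q_{k+1}$ of $q_k$.
Define
\begin{align*}
\ms u_1'&=\ms E_+^R\,\ms u_1, & \ms u_2'&=\ms u_2\,\ms E_+^R\,\ms X_2\ms X_3\ms X_4,\\
\ms d_1'&=\ms X_1\,\ms E_-^R\,\ms d_1, & \ms d_2'&=\ms d_2\,\ms E_-^R\,\ms X_3\ms X_4,\\
\ms n_1'&=\ms X_1\ms X_2\,\ms E_+^R\,\ms U\,\ms E_+^{t+m}\,\ms n_1, & \ms n_2'&=\ms n_2\,\ms E_-^{m'}\,\ms D\,\ms E_-^R\,\ms X_4 .
\end{align*}
Condition (a) is immediate.
In (b) the parts $\ms E_+^R\ms U$ of $\ms n_1'$ and $\ms D\ms E_-^R$ of $\ms n_2'$ have reach $O(\Lambda^{-m})$, uniformly in $R$.
We fix $m$ so large that these reaches are less than $(B-B')/2$.

Now let $R\to\infty$.
The words $\ms X_i$ have reach $O(R)$, and their least heights and the numbers $h(\ms X_i)$ do not depend on $R$.
By Lemma~\ref{l:curl} the new words $\ms E_0'$ and $\ms E_\pm'$ have reach $O(R^3)$, and their heights are bounded below independently of $R$.
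In each word of the new conditions (b) and (c), all factors not yet accounted for lie beyond a block $\ms E_\pm^R$.
In (b) they contribute $O(R^3\Lambda^{-R})$ to the reach, uniformly in $r$.
In (c) their heights are at least a positive constant times $\Lambda^R$.
So both conditions hold for large $R$.

\emph{Step 4: the limit.}
A \emph{letter} of a word is the product of a step and the moves which follow it up to the next step.
The four words of stage $k+1$ arise from one and the same string of words of stage $k$, by inserting at most one move within $2^{-k}$ of $\one$ after each.
So their corresponding letters are within $2^{1-k}$ of each other.
Write $\ms W_k$ for the word $\ms W$ of stage $k$.
It follows that the periodic repetitions of the letters of $\ms W_k$ converge uniformly to a sequence $(g_j)$.
As $\ms W_{k+1}$ begins with $\ms W_k$, the sequence $(g_j)_{j\ge0}$ begins with the letters of every $\ms W_k$.

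Let $\sigma=(10,0)$, and let $f\colon X\to S$ be the continuous extension of $j\mapsto\sigma^{-1}g_j^{-1}\sigma$.
The visited points $p_j=g_0\cdots g_{j-1}\sigma$ satisfy $f(j'-j,j)=p_{j'}^{-1}p_j$ for $j,j'\ge0$.
By separation these values avoid $U$, and by continuity so do all values of $f$.
By \eqref{e:return} there are points $x_k$ and positive multiples $n_k$ of $q_k$ with $f(n_k,x_k)\to\one$.
Hence $\one$ is in the essential range at a limit point of the $x_k$, and $f$ is recurrent.
Finally each $\ms U'$ occurs in the limit word and $h(\ms U')=2RP$, so the second coordinate is unbounded.
\end{proof}

\section{Cocycles over rotations of the circle}\label{s:circle}

Let $X=\R/\Z$ and $Tx=x+\alpha$ with $\alpha$ irrational, let $\|\cdot\|$ be the distance to $0$, and put $\iota x=-x-\alpha$.
We shall construct a discontinuous integer valued cocycle $\omega$ which is far from regular, and then absorb its discontinuities into a continuous cocycle with values in $G_4$.
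Recurrence will come from a symmetry.

\begin{lem}\label{l:criteria}
\begin{enumerate}
\item If $f(\iota x)=f(x)^{-1}$ for all $x$, then $f$ is recurrent.
\item If $f$ is recurrent and regular, there is a compact set $K\subseteq G$ such that for any non-empty open sets $\mc O,\mc O'\subseteq X$ there are $x\in\mc O$ and $n\in\Z$ with $T^nx\in\mc O'$ and $f(n,x)\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) we have $f(2n,-n\alpha)=\one$ for all $n$, and $n\alpha\to0$ gives $\one\in E_0(f)$.
In (2), by Proposition~\ref{p:facts} there is a compact set $K_1$ whose interior meets every section of the orbit closure $C$.
The dense orbit in $C$ enters both $\mc O\times K_1$ and $\mc O'\times K_1$, so $K=K_1K_1^{-1}$ will do.
\end{proof}

Choose positive integers $n_1,n_2,\dots$ such that, with $N_i=n_1+\dots+n_i$,
\begin{equation}\label{e:lacunary}
\|n_{i+1}\alpha\|\le\tfrac1{10}\min\{\|n\alpha\|:0<|n|\le i+2N_i\}.
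\end{equation}
Let $U_k=\{\sum_{i\le k}e_in_i:e_i=\pm1\}$, a set of $2^k$ integers, and let $\Gamma=\{\sum_ie_in_i\alpha:e_i=\pm1\}$.
The digits $e_i$ of a point of $\Gamma$ are unique, and $\Gamma$ and $\Gamma-\Gamma$ are compact null sets.
Choose $\gamma$ with $\gamma\notin\Z\alpha+\Gamma$ and $2\gamma\notin\Z\alpha+\Gamma-\Gamma$, and put $\Sigma_\infty=(\gamma+\Gamma)\cup(-\gamma+\Gamma)$.
Choose integers $m_k>N_k$ with $m_k\alpha\to\gamma$, such that the sets $m_k+U_k$ are pairwise disjoint.
The points $t\alpha$ with $t\in\bigcup_k\pm(m_k+U_k)$ are then distinct, lie outside $\Sigma_\infty$, and accumulate exactly on $\Sigma_\infty$.

Let $r_0=1/4$. We choose arcs $J_k=(-r_k,r_k)$, $k\ge1$, successively and so small that:
\begin{enumerate}
\item[(a)] the closures of the arcs $T^tJ_k$ with $k\ge1$ and $t\in\pm(m_k+U_k)$ are pairwise disjoint and miss $\Sigma_\infty$;
\item[(b)] for each $k$ the arcs $T^sJ_k$ with $|s|\le m_k+N_k$ are pairwise disjoint, and $2^k(m_k+N_k)r_k\le r_{k-1}/100$;
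\item[(c)] the points $\pm r_k$ lie in pairwise different orbits, none of which meets $\Sigma_\infty$.
\end{enumerate}
Condition (c) only excludes a null set of values of $r_k$.
Let $A_k$ be the union of the arcs in (a) with index $k$.
Let $\chi$ be the indicator function of $\bigcup_kA_k$, and $\chi_+$ that of the union of the arcs with $t>0$. Put
\begin{equation*}
\omega=\chi_+-\chi_+\circ\iota .
\end{equation*}
The function $\chi$ is even.
Its set of discontinuities $\Sigma$ is the compact null set which consists of $\Sigma_\infty$ and the endpoints of the arcs.

\begin{lem}\label{l:omega}
For every $i\ge3$ there are non-empty open sets $\mc O$ and $\mc O'$ such that $x\in\mc O$ and $T^nx\in\mc O'$ imply $\omega(n,x)\equiv2^{i-1}$ modulo $2^i$.
\end{lem}

\begin{proof}
Let $\psi_k=\sum_{t\in m_k+U_k}\sum_{|s|\le t}1_{T^sJ_k}$.
Then $\omega(n,x)=\sum_k(\psi_k(x)-\psi_k(T^nx))$, with only finitely many non-zero terms.
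On $T^sJ_k$, for $|s|\le m_k+N_k$, the function $\psi_k$ counts the $t\in m_k+U_k$ with $t\ge|s|$.
In particular $\psi_k=2^k$ on $J_k$.
For $k\ge i$ the set $m_k+U_k$ is a disjoint union of translates of $U_i$, each of diameter $2N_i$.
Hence all $\psi_k$ with $k\ge i$ are divisible by $2^i$ outside the set
\begin{equation*}
F=\bigcup_{k\ge i}\ \bigcup_{|n|\le2N_i}T^nA_k .
\end{equation*}
By (b) the closure of $F$ has measure at most $r_{i-1}/4$, and the support of $\psi_{i-1}$ has measure at most $r_{i-2}/10$.
So we can take $\mc O=J_{i-1}\smallsetminus\overline F$ and $\mc O'=J_{i-2}\smallsetminus(\overline F\cup\operatorname{supp}\psi_{i-1})$.
\end{proof}

\begin{lem}\label{l:germ}
If $x$ and $T^nx$ lie in $\Sigma$, then $\chi\circ T^n=\chi$ near $x$.
In particular $\Sigma\cap T^{-n}\Sigma$ is open and closed in $\Sigma$.
\end{lem}

\begin{proof}
If one of the two points is an endpoint of an arc, then by (c) both are left endpoints or both are right endpoints, and the claim is clear.
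Otherwise, by the choice of $\gamma$ and by symmetry, we may assume that both lie in $\gamma+\Gamma$, with digits $e_l$ and $e_l'$, and that $n\ne0$.
The integer $n'=n-\sum_{l\le|n|}(e_l'-e_l)n_l$ satisfies $|n'|\le|n|+2N_{|n|}$ and $\|n'\alpha\|\le2\sum_{l>|n|}\|n_l\alpha\|$.
By \eqref{e:lacunary} this forces $n'=0$.
An arc $T^tJ_k$ from (a) which meets a small neighbourhood of $x$ has $k\ge|n|$ and $t\in m_k+U_k$, and the first $|n|$ digits of $t-m_k$ are those of $x$.
So $T^n$ maps it onto another such arc.
The same holds for $T^{-n}$ near $T^nx$.
\end{proof}

Let $\Sigma^*=\bigcup_nT^n\Sigma$, and for $y\in\Sigma^*$ put $D(y)=\min\{|n|:T^ny\in\Sigma\}$.
The next lemma is a variant of Besicovitch's construction \cite{B} of real cocycles with discrete orbits.

\begin{lem}\label{l:theta}
There are a continuous function $a\colon X\to\R$ with $a\circ\iota=-a$ and an even function $\theta\colon\Sigma^*\to(0,1]$ such that $\theta=1$ on $\Sigma$, $\theta\circ T=e^a\theta$ and $\theta\le e^{-6\sqrt D}$.
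\end{lem}

\begin{proof}
By Lemma~\ref{l:germ} there is $\delta_k>0$ such that, for $x\in\Sigma$ and $|n|\le2k$, the point $T^nx$ lies either in $\Sigma$ or at distance at least $\delta_k$ from it.
Put $\eta_k=\min(1,\operatorname{dist}(\cdot,\Sigma)/\delta_k)$ and
\begin{equation*}
\rho_k(y)=\min_{n\in\Z}\big(|n|+k\,\eta_k(T^ny)\big).
\end{equation*}
This function is continuous and even, and $|\rho_k\circ T-\rho_k|\le1$.
On $\Sigma^*$ we have $0\le\rho_k\le D$, with $\rho_k(y)=D(y)$ if $D(y)\le k$.
Now take $a=3\sum_kk^{-3/2}(\rho_k-\rho_k\circ T)$ and $\theta=\exp(-3\sum_kk^{-3/2}\rho_k)$, and use that $\sum_{k\ge D}k^{-3/2}\ge2D^{-1/2}$ for $D\ge1$.
\end{proof}

\begin{prop}\label{p:absorb}
There are bounded even functions $\varphi$ and $z$, and a continuous function $b$ with $b\circ\iota=-e^{-a}b$, such that
\begin{equation*}
d=\varphi\circ T-e^a\varphi\qquad\text{and}\qquad c=\omega-b\varphi+z\circ T-z
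\end{equation*}
are continuous.
Moreover $\varphi$ is continuous at each point outside $\Sigma^*$, and $\varphi-\chi$ is continuous at each point of $\Sigma$.
\end{prop}

\begin{proof}
Let $\Sigma_n$ be the set of $x\in\Sigma$ with $D(T^nx)=|n|$ and, in case $n<0$, with $T^{2n}x\notin\Sigma$.
These sets are open and closed in $\Sigma$, and the sets $T^n\Sigma_n$ form a partition of $\Sigma^*$.
The function $\theta$ is continuous on each $T^n\Sigma$.
So there are $h_n\in C(X)$ with $0\le h_n\le e^{-6\sqrt{|n|}}$, equal to $\theta$ on $T^n\Sigma_n$ and to $0$ on $T^n(\Sigma\smallsetminus\Sigma_n)$.
We take $h_0=1$, and define by a uniformly convergent series
\begin{equation*}
\varphi_0=\sum_{n\in\Z}h_n\cdot(\chi\circ T^{-n}).
\end{equation*}
The $n$-th term is continuous at every point outside $T^n\Sigma_n$.
Hence $\varphi_0$ is continuous at every point outside $\Sigma^*$, and
\begin{equation}\label{e:local}
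\varphi_0-\theta(y)\,\chi\circ T^{-n}\quad\text{is continuous at }y
\end{equation}
if $y\in T^n\Sigma_n$.
By Lemma~\ref{l:germ}, \eqref{e:local} holds whenever $y\in T^n\Sigma$.
Since $\theta\circ T=e^a\theta$, it follows that $\varphi_0\circ T-e^a\varphi_0$ is continuous everywhere.
As $\chi$ and $\theta$ are even, \eqref{e:local} also shows that $\varphi(x)=\frac12(\varphi_0(x)+\varphi_0(-x))$ differs from $\varphi_0$ by a continuous function.
This proves the assertions about $\varphi$ and $d$.

Consider the operator $\mc Lu=\sum_n(uh_n)\circ T^n$ on $C(X)$.
It is invertible, because $\|\mc L-\mathrm{Id}\|\le\sum_{n\ne0}e^{-6\sqrt{|n|}}<1$.
The arcs with $t>0$ and those with $t<0$ have unions with disjoint closures, so $\chi_+=\beta\chi$ for some $\beta\in C(X)$.
Let $b_+=\mc L^{-1}\beta$ and $u_n=((b_+h_n)\circ T^n)\,\chi$.
Then $\sum_nu_n=\chi_+$ and $\sum_nu_n\circ T^{-n}=b_+\varphi_0$.
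Each difference $u_n\circ T^{-n}-u_n$ has the form $z_n\circ T-z_n$ with $\sup|z_n|\le|n|\sup|u_n|$.
So $z_+=\sum_nz_n$ is bounded, and
\begin{equation*}
c_+=\chi_+-b_+\varphi+z_+\circ T-z_+=b_+(\varphi_0-\varphi)
\end{equation*}
is continuous.
Finally put $b=b_+-e^a(b_+\circ\iota)$ and $z(x)=z_+(x)+z_+(-x)$.
Then $b\circ\iota=-e^{-a}b$.
Since $\varphi\circ\iota=\varphi\circ T=e^a\varphi+d$, we obtain $c=c_+-c_+\circ\iota-(b_+\circ\iota)\,d$, which is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circle}]
Put
\begin{equation*}
\Phi=\begin{pmatrix}1&0&z\\0&1&\varphi\\0&0&1\end{pmatrix},\qquad
\Theta=\begin{pmatrix}1&b&\omega\\0&e^a&0\\0&0&1\end{pmatrix},\qquad
f=(\Phi\circ T)\,\Theta\,\Phi^{-1}=\begin{pmatrix}1&b&c\\0&e^a&d\\0&0&1\end{pmatrix}.
\end{equation*}
By Proposition~\ref{p:absorb} the map $f\colon X\to G_4$ is continuous.
As $\Phi$ is even and $\Theta\circ\iota=\Theta^{-1}$, we have $f\circ\iota=f^{-1}$, so $f$ is recurrent by Lemma~\ref{l:criteria}(1).
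The upper right entry of $\Phi(T^nx)^{-1}f(n,x)\Phi(x)$ is $\omega(n,x)$, and $\Phi$ is bounded.
If $f$ were regular, Lemma~\ref{l:criteria}(2) would give a constant $R$ such that any two non-empty open sets are joined by an orbit segment with $|\omega(n,x)|\le R$.
This contradicts Lemma~\ref{l:omega} once $2^{i-1}>R$, and (1) is proved.

For (2) let $g(x)$ be the affine map $u\mapsto e^{a(x)}u+d(x)$.
The cocycles $g$ and $a$ are quotients of $f$, hence recurrent, and
\begin{equation*}
g(n,x)\,u=e^{a(n,x)}(u-\varphi(x))+\varphi(T^nx).
\end{equation*}
If $y$ is an endpoint of one of the arcs, its orbit meets $\Sigma$ only finitely often, so $a(n,y)=\log\theta(T^ny)\to-\infty$.
Thus $a$ is unbounded, and its essential range is $\R$ by Theorem~\ref{t:positive}.
Choose $x_0\in\mc D(g)\cap\mc D(a)$ outside the meagre set $\Sigma^*$.
Since $\varphi$ is continuous at $x_0$, the group $H=E_{x_0}(g)$ is the full stabiliser of $\varphi(x_0)$.
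So $C/H$ is identified with the closure of $\{(T^nx_0,\varphi(T^nx_0)):n\in\Z\}$ in $X\times\R$.
This set is compact, so $g$ is regular.
It has a single point above each point outside $\Sigma^*$.
But it has two points above the endpoint $y$, because $\varphi-\chi$ is continuous at $y$.
Hence $g$ is not strongly regular.
\end{proof}

\begin{rem}
A minimal rotation on a group which is not totally disconnected has an irrational circle rotation as a factor.
The pull-back of $f$ is again non-regular, and it is recurrent by the same symmetry.
Together with Theorem~\ref{t:odometer}(2), this shows that \emph{every} infinite minimal rotation carries a recurrent non-regular cocycle with values in $G_4$.
The same is true for $SL(3,\R)$, which contains $G_4$ as a closed subgroup after multiplication of the matrices by $e^{-a/3}$.
\end{rem}

\begin{thebibliography}{MZ}
\bibitem[A]{A} Atkinson, G. \textit{A class of transitive cylinder transformations}, J. London Math. Soc. (2) \textbf{17} (1978), 263--270.

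\bibitem[B]{B} Besicovitch, A. S. \textit{A problem on topological transformations of the plane. II}, Proc. Cambridge Philos. Soc. \textbf{47} (1951), 38--45.

\bibitem[CG]{CG} Conze, J.-P.; Guivarc'h, Y. \textit{Remarques sur la distalit\'e dans les espaces vectoriels}, C. R. Acad. Sci. Paris S\'er. A \textbf{278} (1974), 1083--1086.

\bibitem[G]{G} Greschonig, G. \textit{Real extensions of distal minimal flows and continuous topological ergodic decompositions}, arXiv:1005.1221.

\bibitem[GH]{GH} Greschonig, G.; Hab\"ock, U. \textit{Nilpotent extensions of minimal homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{25} (2005); arXiv:math/0502431.

\bibitem[Gu]{Gu} Guivarc'h, Y. \textit{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HK]{HK} Hab\"ock, U.; Kulagin, V. \textit{Non-abelian extensions of minimal rotations}, arXiv:0802.4369.

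\bibitem[Je]{Je} Jenkins, J. W. \textit{Growth of connected locally compact groups}, J. Funct. Anal. \textbf{12} (1973), 113--127.

\bibitem[Jo]{Jo} Johnson, R. A. \textit{A linear, almost periodic equation with an almost automorphic solution}, Proc. Amer. Math. Soc. \textbf{82} (1981), 199--205.

\bibitem[K]{K} Kulagin, V. \textit{On the topological essential range and regularity of cocycles over compact and generic systems}, arXiv:0804.4570.

\bibitem[LM]{LM} Lema\'nczyk, M.; Mentzen, M. \textit{Topological ergodicity of real cocycles over minimal rotations}, Monatsh. Math. \textbf{134} (2002), 227--246.

\bibitem[M]{M} Mentzen, M. \textit{On groups of essential values of topological cylinder cocycles over minimal rotations}, Colloq. Math. \textbf{95} (2003), 241--253.

\bibitem[Mi]{Mi} Michael, E. \textit{Selected selection theorems}, Amer. Math. Monthly \textbf{63} (1956), 233--238.

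\bibitem[MZ]{MZ} Montgomery, D.; Zippin, L. \textit{Topological transformation groups}, Interscience, New York, 1955.

\bibitem[W]{W} Wesolek, P. \textit{Elementary totally disconnected locally compact groups}, Proc. London Math. Soc. (3) \textbf{110} (2015), 1387--1434.
\end{thebibliography}
\end{document}
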